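\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,xcolor}
\usepackage[hypertexnames=false,colorlinks=true,linkcolor=blue!35!black,citecolor=blue!35!black,urlcolor=blue!35!black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\TC}{\mathcal S_1}
\newcommand{\HS}{\mathcal S_2}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
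\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\title[A row-by-row proof of the skew-kernel equivalent]{A Row-by-Row Proof of the Deterministic Equivalent for Random Skew-Kernel Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Zhao proved that the spatial response of a random skew-kernel matrix follows its determinant-weighted mean, for all inputs and uniformly in the scale, if and only if the row energies concentrate on common projections. We give a short proof of the full theorem. The determinant is the squared norm of a sum of alternating forms in the rows, and it keeps this shape when a row is fixed. A second-moment computation shows that, while many rows remain, a weight of this shape barely changes the law of one of them. Induction on the number of rows then compares the weighted and unweighted means, with an explicit error in which the inputs and the scale do not appear. The converse follows by revealing the rows one at a time and applying Pinsker's inequality. The proof needs no self-consistent equation and no reduction to bounded spectra.
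\end{abstract}
\maketitle

\section{The deterministic equivalent as a tilted mean}
How many rows of a random matrix are disturbed when its law is reweighted by a determinant? We bound this number for the skew-kernel model and deduce the main theorem of Zhao~\cite{Z}.

Let $\cH=\cH_d$ be a real separable Hilbert space. A centered isotropic row is a linear map $h\mapsto X_i(h)$ from $\cH$ to mean-zero random variables such that $\E X_i(h)X_i(g)=\langle h,g\rangle$. The rows $X_1,\dots,X_d$ are independent, and their laws may depend on both $i$ and $d$. All projections are orthogonal. If $P$ has finite rank, then $PX_i$ is an ordinary random vector.

The \emph{inputs} are a real $d\times d$ matrix $Q=Q_d\succeq0$ and a skew-adjoint Hilbert--Schmidt operator $K=K_d$ on $\cH$, both deterministic. Fix finite-rank projections $\Pi_n\uparrow I$. The $(i,j)$ entry of the skew matrix $XKX\tp$ is the $L^2$ limit of $\langle\Pi_nX_i,K\Pi_nX_j\rangle$, so it is a measurable function of rows $i$ and $j$. With $s_j$ denoting singular values, define
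\[
 A=Q^{1/2}(XKX\tp)Q^{1/2},\qquad \mu_d^{Q,X}=\frac1d\sum_{j=1}^d\delta_{s_j(A)},\qquad w_t(s)=\frac{t^2s^2}{1+t^2s^2}.
\]
For $t>0$ we extend $w_t$ continuously to $I_*=[0,\infty]$. The \emph{response} is $W_d(t)=w_t(|A|)$. The weight $D=\det(I+tA)\ge1$ gives a normalizing constant, a tilted mean and a Jensen gap:
\[
 P_d(t)=\E D,\qquad N_d(t)=\frac{\E[DW_d(t)]}{\E D},\qquad J_d(t)=\frac{\log\E D-\E\log D}{d}.
\]
Put $\Theta_d(t)=d^{-1}\tr N_d(t)$. The root law is $\nu_d^Q=d^{-1}\sum_j\delta_{|a_j|}$, where $a_1,\dots,a_d$ are the roots of $p_d(z)=\E\det(zI-iA)$.

The projection condition of \cite{Z}, in which an empty supremum is zero, reads
\begin{equation}\tag{PC}\label{eq:pc}
 \Delta_d(a):=\sup_{ad\le p=\rank P\le d/4}\ \frac1d\sum_{i=1}^d\E\bigl|\|PX_i\|^2/p-1\bigr|\longrightarrow0\qquad(0<a<1/4).
\end{equation}
Set $r_d=2\lfloor\frac12\min(d/4,\dim\cH/2)\rfloor$. For each projection $P$ of rank $r_d$ fix any skew-adjoint $J_P$ with $J_P^2=-P$. We call $Q=I$, $K=J_P/d$ the \emph{flat inputs} on $P$, and denote their gap $J_d(1)$ by $J_{d,P}$.

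\begin{theorem}[{Zhao \cite[Theorem~1.1]{Z}}]\label{thm:main}
The following properties of an array of independent centered isotropic rows are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Condition \eqref{eq:pc} holds.
\item $\sup_{\rank P=r_d}J_{d,P}\to0$.
\item For all input sequences, $\sup_{t>0}d^{-1}\|\E W_d(t)-N_d(t)\|_{\TC}\to0$.
\item For all input sequences and all deterministic real symmetric contractions $B_d$,
\begin{equation}\label{eq:marked}
 \sup_{t>0}d^{-1}\bigl|\tr B_d\{W_d(t)-N_d(t)\}\bigr|\longrightarrow0
\end{equation}
in probability.
\end{enumerate}
When they hold, both \eqref{eq:marked} and
\begin{equation}\label{eq:track}
 \sup_{t>0}\Bigl|\int w_t\dd\mu_d^{Q,X}-\Theta_d(t)\Bigr|\longrightarrow0
\end{equation}
are valid in $L^1$ and almost surely, for each choice of inputs and tests and however the dimensions are coupled. Moreover, almost surely, $\int\phi\dd\mu_d^{Q,X}-\int\phi\dd\nu_d^Q\to0$ for every $\phi\in C(I_*)$.
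\end{theorem}

We derive this from two inequalities in a fixed dimension. For symmetric $S$ of finite rank, and for projections $P$, put
\[
 \eps(S)=\frac1{d^2}\sum_{i=1}^d\E\bigl|\langle X_i,SX_i\rangle-\tr S\bigr|,\qquad \omega_d=\sup_{\rank P\le d}\eps(P).
\]
Lemma~\ref{lem:rank} shows that \eqref{eq:pc} means $\omega_d\to0$. Let $h(s)=s(1+\log_+(1/s))$, with $h(0)=0$. This function is continuous and increasing.

\begin{theorem}[Bounds in a fixed dimension]\label{thm:finite}
For all independent centered isotropic rows, all inputs and all $t>0$,
\begin{equation}\label{eq:upper}
 d^{-1}\|\E W_d(t)-N_d(t)\|_{\TC}\le2h(\sqrt{\omega_d})+4/\sqrt d .
\end{equation}
For every projection $P$ of rank $r_d$,
\begin{equation}\label{eq:lower}
 J_{d,P}\ge10^{-4}\eps(P)^3 .
\end{equation}
\end{theorem}

The sufficiency proof in \cite{Z} has four stages. It approximates $N_d$ through a scalar equation, treats bounded spectra by row replacement and entropy inequalities, and then removes the temporal and the spatial bounds by separate limiting arguments \cite[Theorem~1.2, Proposition~2.1, Lemmas~3.1 and~3.2]{Z}. Here one second-moment computation (Lemma~\ref{lem:marginal}) and one induction (Proposition~\ref{prop:coupling}) replace all four. The inputs and the scale enter only as coefficients of alternating forms, so their size plays no role. Necessity in \cite[Proposition~2.2]{Z} uses sector stability, a concavity theorem for such polynomials and Banach's theorem on symmetric multilinear forms. We use Lemma~\ref{lem:marginal} again. The resulting bound \eqref{eq:lower} is cubic where that of \cite{Z} is quadratic, which does not matter for Theorem~\ref{thm:main}. The other results of \cite{Z} are not reproved.

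Several routine steps follow \cite{Z} and are proved again below: the truncation of $K$, the reduction to one rank, the integral formula for the gap and the grid of scales. The bound on $\Gamma_T$ in Lemma~\ref{lem:marginal} is the Pauli bound for a one-particle density matrix \cite{Coleman}. Zhao \cite[Section~2]{Z0} already applied it to conditional determinants, revealing Gaussian rows one at a time in an eigenbasis of $Q$; this is the closest earlier argument. For general rows that basis is unavailable, and the lemma must also control a linear term. Our induction is the dual form of Marton's sequential coupling \cite{Marton}. Lemma~\ref{lem:mean} follows the method of Marcus, Spielman and Srivastava \cite{MSS}, as adapted to skew kernels in \cite{Z0,Z}. Determinant-weighted rows occur in regression \cite{DWH}, where they also serve as surrogates for independent rows \cite{DLM}. For projection criteria for Marchenko--Pastur laws see Yaskov \cite{Yaskov} and, with a single rank, Xie \cite{Xie}.

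Beyond textbook algebra and analysis we quote two inequalities. Pinsker's inequality states that $-\E\log u\ge\frac12(\E|u-1|)^2$ if $u>0$ and $\E u=1$. The bounded-difference inequality \cite{McD} states that $\PP(|F-\E F|>s)\le2e^{-2s^2/(dc^2)}$ if $F$ is a function of $d$ independent variables that changes by at most $c$ when one of them is changed.

\subsection{Elementary identities}
Suppose $\dim\cH<\infty$ and let $U\subset\{1,\dots,d\}$. An \emph{alternating sum on $U$} is a map from $\cH^U$ to a Euclidean space of the form
\[
 f=\sum_{T\subset U}f_T,
\]
where $f_T$ is an alternating multilinear function of $(x_i)_{i\in T}$ and $f_\varnothing$ is constant. Fixing the value of $x_i$ leaves an alternating sum on $U\setminus\{i\}$.

\begin{lemma}[The weight and the response]\label{lem:basic}
Fix the inputs and $t>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\dim\cH<\infty$, then $D=|f(X_1,\dots,X_d)|^2$ for an alternating sum $f$.
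\item In general $D$ is integrable, and $P_d(t)$, $\E W_d(t)$, $N_d(t)$ are the limits of the same quantities for the rows $\Pi_nX_i$ and the kernel $\Pi_nK\Pi_n$.
\item Changing one row changes $W_d(t)$ by at most $2$ in trace norm.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Expansion in principal minors gives $D=\sum_{|L|\text{ even}}t^{|L|}\Pf(A_{L,L})^2$. Here $A_{kl}=\langle y_k,Ky_l\rangle$ with $y_l=\sum_i(Q^{1/2})_{li}X_i$. The Pfaffian of $A_{L,L}$ is multilinear in $(y_l)_{l\in L}$ and vanishes when two arguments coincide. Expanding each $y_l$ therefore writes it as a linear combination of principal Pfaffians of $XKX\tp$, with coefficients depending only on $Q$. Each of these is alternating and multilinear in its rows. Take $f=(t^{|L|/2}\Pf A_{L,L})_L$.

(b) A monomial in a principal Pfaffian of $XKX\tp$ is a product of entries on disjoint pairs of rows. These factors are independent and their truncations converge in $L^2$, so the product converges in $L^2$. By (a) the truncated weights converge in $L^1$, and their limit in probability is $D$. The truncated responses are bounded and converge in probability to $W_d(t)$.

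(c) With $R=(I+tA)^{-1}$ we have $W_d(t)=I-(R+R\tp)/2$, and $2R-I$ is orthogonal. A change of one row affects one row and one column of $XKX\tp$. The change in $R$ thus has rank at most two and operator norm at most one.
\end{proof}

\begin{lemma}[Mean determinants]\label{lem:mean}
If $\dim\cH<\infty$, then for every matrix $S$ and all real $q_i$,
\begin{equation}\label{eq:mss}
 \E\det\Bigl(I+K\Bigl(S+\sum_{i\in U}q_iX_iX_i\tp\Bigr)\Bigr)=\prod_{i\in U}(1+q_i\partial_y)\det\bigl(I+K(S+yI)\bigr)\Big|_{y=0}.
\end{equation}
For arbitrary $\cH$ and arbitrary inputs the roots $a_j$ are real, and
\begin{equation}\label{eq:roots}
 \Theta_d(t)=\frac{tP_d'(t)}{dP_d(t)}=\int w_t\dd\nu_d^Q,\qquad \sum_ja_j^2=\E\tr A\tp A .
\end{equation}
\end{lemma}
\begin{proof}
A determinant is affine along rank-one directions. Hence $G(S)=\det(I+KS)$ satisfies $G(S+qxx\tp)=G(S)+qG'(S)[xx\tp]$, and isotropy gives
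\[
 \E G(S+yI+qX_iX_i\tp)=(1+q\partial_y)G(S+yI).
\]
Iterating this identity of polynomials in $y$ proves \eqref{eq:mss}.

Still in finite dimension, $D$ has degree at most two in each row by Lemma~\ref{lem:basic}(a). So $P_d$ may be computed with standard Gaussian rows, and rotation invariance then lets us take $Q$ diagonal, with entries $q_i\ge0$. Since $D=\det(I+tKX\tp QX)$,
\[
 P_d(t)=\prod_{i=1}^d(1+tq_i\partial_y)\det(I+yK)\Big|_{y=0}.
\]
Let $\operatorname{Re}t>0$ and $\Omega=\{\operatorname{Re}y>0\}\cup\{0\}$. If a polynomial $g$ has no zero in $\Omega$, then $\operatorname{Re}(g'/g)\ge0$ there, so $g+tq_ig'=tg\,(1/t+q_ig'/g)$ has no zero in $\Omega$ either. Starting from $g=\det(I+yK)$ we obtain $P_d(t)\ne0$. As $P_d$ is even, its zeros are imaginary, and the monic polynomial $p_d(z)=z^dP_d(-i/z)$ has real roots in opposite pairs. Lemma~\ref{lem:basic}(b) extends this to arbitrary $\cH$.

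Thus $P_d(t)=\prod_j(1+t^2a_j^2)^{1/2}$, while $D=\prod_j(1+t^2s_j(A)^2)^{1/2}$. The second product gives $t\partial_tD=D\tr W_d(t)$, whence $\tr N_d=tP_d'/P_d$. The first gives $tP_d'/P_d=\sum_jw_t(|a_j|)$. Comparing coefficients of $t^2$ completes \eqref{eq:roots}.
\end{proof}

\section{The row condition}\label{sec:rows}
The functional $\eps$ is a seminorm. Diagonalizing $S$ and using isotropy gives
\begin{equation}\label{eq:trivial}
 \E\bigl|\langle X_i,SX_i\rangle-\tr S\bigr|\le2\|S\|_{\TC},\qquad\text{hence}\qquad \eps(S)\le2\|S\|_{\TC}/d .
\end{equation}
For an integer $m$, the vertices of the polytope $\{s\in[0,1]^N:\sum_js_j=m\}$ have entries $0$ and $1$. Applying this to the eigenvalues of a finite-rank $S$ shows that
\begin{equation}\label{eq:convex}
 0\preceq S\preceq I,\quad\tr S=m\qquad\Longrightarrow\qquad\eps(S)\le\sup_{\rank P=m}\eps(P).
\end{equation}

\begin{lemma}[Reduction to one rank]\label{lem:rank}
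Let $\eps_d^*=\sup_{\rank P=r_d}\eps(P)$. The conditions \eqref{eq:pc}, $\eps_d^*\to0$ and $\omega_d\to0$ are equivalent.
\end{lemma}
\begin{proof}
The definitions and \eqref{eq:trivial} give $\Delta_d(a)\le\omega_d/a$ and $\eps_d^*\le\max\{2a,\Delta_d(a)\}$. It remains to check that $\omega_d\le9\eps_d^*+16/d$. Write $r=r_d$. A projection on $\cH$ of rank at most $d$ has rank below $4(r+2)$, so \eqref{eq:trivial} settles the case $r=0$. If $r\ge2$, such a projection is a sum of at most seven projections of rank $r$ and one projection $P$ of rank $p<r$. Since $\dim\cH\ge2r$, there is a rank-$r$ projection $P'$ orthogonal to $P$. Then \eqref{eq:convex} applies to $S=P+(1-p/r)P'$ with $m=r$, and $\eps(P)\le\eps(S)+\eps(P')\le2\eps_d^*$.
\end{proof}

Both directions of the theorem rest on the next lemma. Condition \eqref{eq:pc} controls only quadratic forms that are shared by many rows, and alternation supplies such forms.

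\begin{lemma}[One-row marginals]\label{lem:marginal}
Let $\dim\cH<\infty$, and let $f$ be an alternating sum on $U$ with $\E|f|^2=1$. Write $\E_{i,x}$ for expectation with row $i$ set equal to $x$, and put $u_i(x)=\E_{i,x}|f|^2$. Then
\begin{equation}\label{eq:marginal}
 u_i(x)=1+2\langle b_i,x\rangle+\sum_{T\ni i}\pi_T\bigl(\langle x,\Gamma_Tx\rangle-1\bigr)\qquad(i\in U,\ x\in\cH),
\end{equation}
where $(\pi_T)_{T\subset U}$ is a probability vector, the matrices $\Gamma_T$ do not depend on $i$, and
\[
 \tr\Gamma_T=1,\qquad 0\preceq\Gamma_T\preceq I/|T|,\qquad\sum_{i\in U}\|b_i\|^2\le1 .
\]
Consequently
\begin{equation}\label{eq:tv}
 \frac12\sum_{i\in U}\E|u_i(X_i)-1|\le d\sqrt{\omega_d}+\sqrt{|U|}.
\end{equation}
\end{lemma}
\begin{proof}
If $j$ belongs to exactly one of $T,T'$, then $\langle f_T,f_{T'}\rangle$ is linear in row $j$ and averages to zero over that row. Hence the numbers $\pi_T=\E|f_T|^2$ sum to one. For the same reason, the only cross terms that survive $\E_{i,x}$ pair a set $T\ni i$ with $T\setminus\{i\}$. This gives \eqref{eq:marginal}, with $b_i$ and the symmetric matrix $\Gamma_T$ defined by
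\[
 \langle b_i,x\rangle=\sum_{T\ni i}\E_{i,x}\langle f_{T\setminus\{i\}},f_T\rangle,\qquad \pi_T\langle x,\Gamma_Tx\rangle=\E_{i,x}|f_T|^2 .
\]
Let $m=|T|\ge1$ and let $(e_a)$ be any orthonormal basis of $\cH$. Moving $x$ to the first slot changes $f_T$ only by a sign, so independence and isotropy give
\[
 \pi_T=\sum_{a_1,\dots,a_m}|f_T(e_{a_1},\dots,e_{a_m})|^2,\qquad
 \E_{i,x}|f_T|^2=\sum_{a_2,\dots,a_m}|f_T(x,e_{a_2},\dots,e_{a_m})|^2 .
\]
Sets with $\pi_T=0$ have $f_T=0$ and are omitted. For the others, $\Gamma_T$ is positive, has trace one and is the same for all $i\in T$. In a nonzero term of the first sum the index $1$ occurs at most once. The terms in which it occupies a given slot add up to $\pi_T\langle e_1,\Gamma_Te_1\rangle$, so $m\langle e_1,\Gamma_Te_1\rangle\le1$. The unit vector $e_1$ is arbitrary, and therefore $\Gamma_T\preceq I/m$.

For a unit vector $x$, two applications of Cauchy--Schwarz now give
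\[
 \langle b_i,x\rangle^2\le\Bigl(\sum_{T\ni i}\sqrt{\pi_{T\setminus\{i\}}}\sqrt{\pi_T/|T|}\Bigr)^2\le\sum_{T\ni i}\frac{\pi_T}{|T|}.
\]
Summing over $i$ proves $\sum_i\|b_i\|^2\le1$. Hence $\sum_i\E|\langle b_i,X_i\rangle|\le\sum_i\|b_i\|\le\sqrt{|U|}$. Finally, \eqref{eq:trivial} and \eqref{eq:convex}, the latter applied to $m\Gamma_T$, yield
\begin{equation}\label{eq:block}
 \sum_{i\in T}\E\bigl|\langle X_i,\Gamma_TX_i\rangle-1\bigr|\le\min\{2m,\,d^2\omega_d/m\}\le d\sqrt{2\omega_d}.
\end{equation}
Averaging with the weights $\pi_T$ gives \eqref{eq:tv}.
\end{proof}

For flat inputs, the quadratic part of \eqref{eq:marginal} stays close to a multiple of the identity until a positive fraction of the rows has been revealed. Each early row therefore contributes its energy fluctuation to the gap.

\begin{proof}[Proof of the lower bound \eqref{eq:lower}]
Let $p=r_d\le d/4$ and $\eps=\eps(P)$. We may assume $p>0$ and replace $\cH$ by the range of $P$. Then $K^2=-I/d^2$ and $D=\det(I+K\sum_iX_iX_i\tp)$. The numbers $\delta_i=d^{-1}\E|\|X_i\|^2-p|$ lie in $[0,1/2]$ and have average $\eps$. Relabel the rows so that these numbers decrease. Then
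\begin{equation}\label{eq:sorted}
 \delta_{k+1}\ge\eps-k/(2d)\qquad(0\le k<d).
\end{equation}
Put $D_k=\E[D\mid X_1,\dots,X_k]\ge1$. Telescoping and Pinsker's inequality give
\begin{equation}\label{eq:chain}
 dJ_{d,P}=-\sum_{k=0}^{d-1}\E\log\frac{D_{k+1}}{D_k}\ge\frac12\sum_{k=0}^{d-1}\Bigl(\E\Bigl|\frac{D_{k+1}}{D_k}-1\Bigr|\Bigr)^2 .
\end{equation}

Fix $k\le d/4$ and the values $x_1,\dots,x_k$ of the first $k$ rows. Set
\[
 n=d-k,\qquad S=\sum_{j\le k}x_jx_j\tp,\qquad M(y)=I+K(S+yI).
\]
For a polynomial $g$ let $\ell_n(g)=(1+\partial_y)^ng(0)$. Thus $\ell_n(y^m)=n(n-1)\cdots(n-m+1)$ and $\ell_{n-1}(g)=\ell_n(yg)/n$. We have $\det(M+Kxx\tp)=\det M+\langle x,\adj(M)Kx\rangle$. By \eqref{eq:mss}, setting any one of the $n$ remaining rows equal to $x$ multiplies the conditional mean of $D$ by
\[
 u(x)=1+\langle x,Cx\rangle-\tr C,\qquad C=\text{the symmetric part of }\ \frac{\ell_{n-1}(\adj(M)K)}{\ell_n(\det M)}.
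\]
The constant term is determined by $\E u(X_{k+1})=1$. By Lemma~\ref{lem:basic}(a), $D/D_k$ is the squared norm of an alternating sum in the remaining rows. Adding the quadratic parts of \eqref{eq:marginal} over these rows gives $nC=\sum_{T\ne\varnothing}\pi_T|T|\Gamma_T$, so $0\preceq C\preceq I/n$.

Let $E$ be the span of the vectors $x_j$ and $Kx_j$ for $j\le k$. Then $\dim E\le2k$. Both $K$ and $S$ are block diagonal for $E\oplus E^\perp$, and hence so is $C$. We claim that
\begin{equation}\label{eq:scalar}
 C|_{E^\perp}=cI\qquad\text{for some }c\in[1/(5n),\,1/n].
\end{equation}
We may assume $E^\perp\ne0$. On this block $M=I+yK$, whose determinant is a positive integer power of $1+y^2/d^2$. On the other block, use an eigenbasis of $S|_E$ with eigenvalues $s_l\ge0$. Then $\det M|_E=\sum_L\det(K_{L,L})\prod_{l\in L}(s_l+y)$, and the principal minors of a skew matrix are nonnegative. Hence $\det M=(d^2+y^2)\psi(y)$, where $\psi$ has nonnegative coefficients and degree at most $p-2$. The symmetric part of $(I+yK)^{-1}K$ is $y(d^2+y^2)^{-1}I$, so $C|_{E^\perp}=cI$ with
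\[
 c=\frac{\ell_{n-1}(y\psi)}{\ell_n((d^2+y^2)\psi)}=\frac1n\cdot\frac{\ell_n(y^2\psi)}{d^2\ell_n(\psi)+\ell_n(y^2\psi)}.
\]
For $m\le p-2$ we have $\ell_n(y^{m+2})/\ell_n(y^m)=(n-m)(n-m-1)\ge d^2/4$. Thus $d^2\ell_n(\psi)\le4\ell_n(y^2\psi)$, which proves \eqref{eq:scalar}.

It follows that $\|C-cI\|_{\TC}\le2k/n$. Suppose now that $k\le\eps d/50$, which implies $k\le d/4$. By \eqref{eq:trivial} and \eqref{eq:sorted}, for all values of the first $k$ rows,
\[
 \E|u(X_{k+1})-1|\ge cd\,\delta_{k+1}-\frac{4k}n\ge\frac dn\Bigl(\frac\eps5-\frac{5k}d\Bigr)\ge\frac\eps{10}.
\]
At least $\eps d/50$ integers $k\ge0$ qualify. So \eqref{eq:chain} gives $J_{d,P}\ge\frac12\cdot\frac\eps{50}\cdot\frac{\eps^2}{100}$.
\end{proof}

\section{Comparison for arbitrary inputs}\label{sec:comparison}

\subsection{Removing the weight one row at a time}
Put $c_0=0$ and
\[
 c_n=\sum_{k=1}^n\Bigl(\min\Bigl\{1,\frac{d\sqrt{\omega_d}}k\Bigr\}+\frac1{\sqrt k}\Bigr).
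\]
Comparison with an integral shows that $c_d\le d\,h(\sqrt{\omega_d})+2\sqrt d$.

\begin{proposition}[The cost of an alternating weight]\label{prop:coupling}
Let $\dim\cH<\infty$, and let $f$ be an alternating sum on a set $U$ of $n$ rows with $\E|f|^2=1$. If a measurable function $\Phi:\cH^U\to\mathbb R$ changes by at most one when a single row is changed, then
\[
 \bigl|\E[|f|^2\Phi]-\E\Phi\bigr|\le c_n .
\]
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Each quantity $\frac12\E|u_i(X_i)-1|$ is at most one. By \eqref{eq:tv} there is therefore an $i\in U$ with
\[
 \tfrac12\E|u_i(X_i)-1|\le c_n-c_{n-1}.
\]
Put $\phi(x)=\E_{i,x}\Phi$. With row $i$ set equal to $x$, the function $f/\sqrt{u_i(x)}$ is a normalized alternating sum on $U\setminus\{i\}$. The induction hypothesis gives
\[
 \bigl|\E_{i,x}[|f|^2\Phi]-u_i(x)\phi(x)\bigr|\le c_{n-1}u_i(x),
\]
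and this also holds when $u_i(x)=0$. Integrating in $x$, we get $|\E[|f|^2\Phi]-\E[u_i\phi]|\le c_{n-1}$. Since $\phi$ takes its values in an interval of length one and $\E u_i=1$,
\[
 |\E[u_i\phi]-\E\Phi|=|\E[(u_i-1)\phi]|\le\tfrac12\E|u_i-1|\le c_n-c_{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
Passing to the rows $\Pi_nX_i$ on the range of $\Pi_n$ does not increase $\omega_d$. By Lemma~\ref{lem:basic}(b) we may therefore assume $\dim\cH<\infty$. Let $B$ be a real symmetric contraction. By parts (a) and (c) of that lemma, Proposition~\ref{prop:coupling} applies with $|f|^2=D/\E D$ and $\Phi=\frac12\tr BW_d(t)$. It gives $|\tr B\{N_d(t)-\E W_d(t)\}|\le2c_d$. Take the supremum over $B$.
\end{proof}

The same proof gives a better rate for rows with $\Var\langle X_i,SX_i\rangle\le\kappa\tr S^2$. Since $\tr\Gamma_T^2\le1/m$, the left side of \eqref{eq:block} is then at most $\sqrt{\kappa m}$. The $k$th step of the induction costs $(1+\sqrt\kappa/2)/\sqrt k$, and the right side of \eqref{eq:upper} becomes $(4+2\sqrt\kappa)/\sqrt d$.

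\subsection{From means to samples}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Lemma~\ref{lem:rank} gives $\omega_d\to0$, so (iii) follows from \eqref{eq:upper}.

For a real symmetric contraction $B$ put $Z_B(t)=d^{-1}\tr B\{W_d(t)-\E W_d(t)\}$. The matrix $W_d(t)$ increases with $t$ and extends continuously to $t\in[0,\infty]$. By Lemma~\ref{lem:basic}(c) and the bounded-difference inequality, $\PP(|Z_B(t)|>s)\le2e^{-ds^2/2}$ for each such $t$. The function $\E\tr W_d$ is continuous and nondecreasing with values in $[0,d]$. Choose $0=t_0\le\dots\le t_d=\infty$ so that its increments are at most one. For $t_j\le t\le t_{j+1}$,
\[
 |\tr B\{W_d(t)-W_d(t_j)\}|\le\tr\{W_d(t_{j+1})-W_d(t_j)\}.
\]
Using this inequality and its expectation, we obtain
\[
 \sup_t|Z_B(t)|\le\max_j|Z_B(t_j)|+2\max_j|Z_I(t_j)|+2/d .
\]
Hence $\PP(\sup_t|Z_{B_d}(t)|>3s+2/d)\le4(d+1)e^{-ds^2/2}$, which is summable in $d$ for each $s>0$. The Borel--Cantelli lemma and (iii) give \eqref{eq:marked} almost surely under any coupling. The quantity in \eqref{eq:marked} is at most one, so it also converges in $L^1$. This proves (iv), and $B_d=I$ gives \eqref{eq:track}.

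By \eqref{eq:track} and \eqref{eq:roots}, almost surely $\int\phi\dd\mu_d^{Q,X}-\int\phi\dd\nu_d^Q\to0$ for all $\phi$ in the uniformly closed span of $1$ and the functions $w_t$. This span is an algebra, because $(t^2-\tau^2)w_\tau w_t=t^2w_\tau-\tau^2w_t$ and $w_\tau\to w_t$ uniformly as $\tau\to t>0$. It separates the points of $I_*$, so it equals $C(I_*)$ by the Stone--Weierstrass theorem.

Next assume (iii) or (iv). Take traces in the first case, and use $B_d=I$ and bounded convergence in the second. Either way,
\[
 e_d(t):=\Theta_d(t)-d^{-1}\E\tr W_d(t)\longrightarrow0
\]
for every input sequence and every $t>0$. For the flat inputs on any $P$ of rank $r_d$ we have $\E\tr A\tp A=d(d-1)\|K\|_{\HS}^2\le d/4$. By \eqref{eq:roots} and $w_t(s)\le t^2s^2$, both terms of $e_d(t)$ then lie in $[0,t^2/4]$. Since $t\partial_t\log P_d=d\,\Theta_d$ and $t\partial_t\log D=\tr W_d$,
\[
 J_{d,P}=\int_0^1e_d(t)\,\frac{\dd t}t\le\frac18 .
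\]
For each $d$ choose $P$ so that $J_{d,P}$ is at least half its supremum. Dominated convergence along this input sequence proves (ii).

Finally, (ii) and \eqref{eq:lower} give $\eps_d^*\to0$, which is (i) by Lemma~\ref{lem:rank}.
\end{proof}

\section*{Declaration of AI Use}
The arguments and the text of this note were produced by an AI model, Claude. They have not been refereed.

\end{document}
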